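# Reflexivity of all noncommutative Hardy algebras, and the failure of hyperreflexivity for trees and tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Hardy algebra of every W\*-correspondence is reflexive in the representation induced by any faithful normal representation of the coefficient algebra. We then give three negative results on hyperreflexivity. The tensor product of two nest algebras is hyperreflexive if and only if one of the nests is finite; for two algebras of $n\times n$ triangular matrices the distance constant has exact order $\log n$. The free semigroupoid algebra of the binary tree is not hyperreflexive, and neither is any finite ampliation of it. Finally, there is a hyperreflexive free semigroupoid algebra $A$ such that $A\bar\otimes B(\ell^2)$ is not hyperreflexive.

## 1. Introduction

For a unital weak\*-closed algebra $A\subset B(H)$ and $T\in B(H)$, put
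$$
\beta_A(T)=\sup_{P\in\operatorname{Lat}A}\|P^\perp TP\|
=\sup\{|\langle Tx,y\rangle|:\ \|x\|,\|y\|\le1,\ Ax\perp y\}.
$$
The algebra is *reflexive* if $\beta_A(T)=0$ implies $T\in A$. It is *hyperreflexive* if there is a constant $\kappa$ with $\operatorname{dist}(T,A)\le\kappa\beta_A(T)$ for all $T$. The least such constant is denoted $\kappa(A)$, with $\kappa(A)=\infty$ if there is none. The algebra is *completely hyperreflexive* if $A\bar\otimes B(\ell^2)$ is hyperreflexive. We write $A^{(n)}=A\otimes 1_n$.

Let $E$ be a W\*-correspondence over $M$ with unital left action, and let $\pi$ be a faithful normal unital representation of $M$ on $H$. The Hardy algebra $H^\infty(E)$ of Muhly and Solel [MS] acts on $\mathcal F(E)\otimes_\pi H$ by the induced representation $\rho_\pi$, whose image is weak\*-closed. The correspondence of a directed graph $G$ gives the free semigroupoid algebra $\mathcal L_G$ of Kribs and Power [KP].

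### Previous results

**Reflexivity.** Reflexivity of $\rho_\pi(H^\infty(E))$ was known for the classical algebra $H^\infty$ [Sa], for $E=\mathbb C^n$ [AP], for graphs [KP], and for unitarily implemented analytic crossed products [Ka]. Helmer [He] took up the general question. He settled it when $\pi$ has infinite multiplicity, and when $M$ is a factor and $\pi$ is reducible. Bickerton and Kakariadis [BK] treated further semicrossed products, including those over factors. For graphs, non-induced representations are treated in [DDL].

**Hyperreflexivity.** Nest algebras have $\kappa=1$, by Arveson's distance formula [Ar]. Hyperreflexivity also holds for:

- the algebra $H^\infty$ [Da] and its free analogues [DPi];
- weakly closed algebras whose commutant contains two isometries with orthogonal ranges [Be];
- all free semigroup algebras [FK];
- $\mathcal L_G$, when $G$ is finite [JP] or has enough cycles [KP].

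A recent preprint [OA] gives a universal constant for all von Neumann algebras; we do not use it.

Reflexive algebras need not be hyperreflexive [KL], even when the lattice is commutative [DPo]. To my knowledge, the question has remained open for commutative lattices of finite width, even for tensor products of two nests, and also for arbitrary $\mathcal L_G$.

**Complete hyperreflexivity.** Whether hyperreflexivity implies complete hyperreflexivity is recorded as open in [JP, §3]. Davidson and Levene [DL] showed that the two constants can differ. The von Neumann algebra case of the question is linked to Kadison's similarity problem in [EP].

### New results

**Theorem A.** *For all $M$, $E$ and $\pi$ as above, $\rho_\pi(H^\infty(E))$ is reflexive.*

**Theorem B.** *Let $\mathcal N_1,\mathcal N_2$ be nests on nonzero Hilbert spaces, each containing $0$ and $1$. Let $A=\operatorname{Alg}\mathcal N_1\bar\otimes\operatorname{Alg}\mathcal N_2$. If both nests are infinite, then $A$ is not hyperreflexive. Otherwise, with $n=\min(|\mathcal N_1|,|\mathcal N_2|)-1$,*
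$$
\frac{\lfloor\log_4n\rfloor-1}{52}\le\kappa(A)\le2\lceil\log_2n\rceil+1 .
$$

Thus the distance estimate fails already for commutative lattices of width two. Also, a tensor product of two algebras with constant $1$ need not be hyperreflexive.

**Theorem C.** *Let $G$ be the infinite binary tree, directed away from its root. Then $\mathcal L_G^{(n)}$ is not hyperreflexive for any finite $n$. The constants of the free semigroupoid algebras of the finite full binary trees tend to infinity with the depth.*

So Theorem A cannot be improved to hyperreflexivity, even for abelian $M$. Nor can infinite multiplicity in Helmer's hyperreflexivity theorem be replaced by any finite multiplicity.

**Theorem D.** *There is a countable disjoint union $G$ of finite rooted trees such that $\kappa(\mathcal L_G)<11$, while $\mathcal L_G\bar\otimes B(\ell^2)$ is not hyperreflexive. In particular, hyperreflexivity does not imply complete hyperreflexivity.*

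The proofs use only Arveson's distance formula and standard facts about operator algebras, self-dual modules and probability. Sections 2, 3 and 4 are independent of one another.

## 2. Proof of Theorem A

Write $A=\rho_\pi(H^\infty(E))$ and $K=\bigoplus_{n\ge0}K_n$, where $K_n=E^{\otimes n}\otimes_\pi H$. Let $P_n$ be the projection onto $K_n$. Let $\sigma$ be the left action of $M$ on $K$. It is faithful and normal, and $B=\sigma(M)'$ contains every $P_n$.

For $\xi\in E^{\otimes j}$, let $L_\xi\in A$ be the operator $x\mapsto\xi\otimes x$. For $j=0$ this means $L_a=\sigma(a)$. These operators span a weak\*-dense subspace of $A$, and
$$L_\xi^*L_\eta=\sigma(\langle\xi,\eta\rangle)\qquad(\xi,\eta\in E^{\otimes j}).$$
Identify $E^{\otimes j}\otimes_\sigma K$ with $K_{\ge j}=\bigoplus_{n\ge j}K_n$. Then $b\mapsto1\otimes b$, extended by zero, is a normal \*-homomorphism $\theta_j:B\to B$ satisfying
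$$
\theta_j(b)L_\xi=L_\xi b\quad(\xi\in E^{\otimes j}),\qquad\theta_j(P_n)=P_{n+j}.
$$

Let $T\in\operatorname{Alg}\operatorname{Lat}A$. The unitaries $\sum_ne^{int}P_n$ normalize $A$. Hence the Fourier coefficients $T_j=\sum_nP_{n+j}TP_n$ belong to $\operatorname{Alg}\operatorname{Lat}A$. They vanish for $j<0$, because each $K_{\ge n}$ is invariant. By Fejér's theorem, it suffices to fix $j\ge0$ and show that $R=T_j$ belongs to $A$.

Consider the weak\*-closed algebra
$$\mathcal C=\{b\in B:Rb=\theta_j(b)R\}.$$
We shall prove that $\mathcal C=B$. The reduction above and Step 1 follow [He], and Step 4 is the duality argument of [MS]. The new point is Step 2, a substitute for Sarason's use of the functions vanishing at a point of the disc.

**Step 1: $P_nBP_n\subset\mathcal C$.** For a projection $p\in P_nBP_n$, the graded subspace
$$
\mathcal M_p=\bigoplus_{k\ge0}\theta_k(p)K=\overline{\operatorname{span}}\,ApK
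$$
is invariant. Therefore $RpK\subset\mathcal M_p\cap K_{n+j}=\theta_j(p)K$. The same inclusion for $P_n-p$ gives $\theta_j(p)R(P_n-p)=0$. Hence
$$\theta_j(p)R=\theta_j(p)RP_n=\theta_j(p)Rp=Rp.$$
The projections span a norm-dense subspace of $P_nBP_n$, so the claim follows.

**Step 2: if $m>n$, every partial isometry $v\in P_mBP_n$ belongs to $\mathcal C$.** Put $p=v^*v$ and $d=m-n$. The operator
$$\hat v=\bigoplus_{k\ge0}\theta_k(v):\mathcal M_p\to K$$
is an isometry. It raises degree by $d$ and intertwines every $L_\xi$. Since $1-2\hat v$ is bounded below on $\mathcal M_p$, the subspace $(1-2\hat v)\mathcal M_p$ is closed and invariant.

Let $x\in pK$. There is $y\in\mathcal M_p$ with $R(x-2vx)=(1-2\hat v)y$. By Step 1, $z=y-Rx$ lies in $\mathcal M_p$, and
$$
(1-2\hat v)z=w,\qquad\text{where } w=2(\theta_j(v)R-Rv)x\in K_{m+j}.
$$
Let $z_k=P_kz\in\mathcal M_p$, and put $z_k=0$ for $k<0$. Then $z_k=2\hat vz_{k-d}$ whenever $k\ne m+j$. It follows that $z_k=0$ for $k<m+j$, that $z_{m+j}=w$, and that
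$$\|z_{m+j+rd}\|=2^r\|w\|\qquad(r\ge0).$$
Since $z\in K$, we must have $w=0$. Using Step 1 again,
$$Rv=Rvp=\theta_j(v)Rp=\theta_j(v)R.$$

**Step 3: $\mathcal C=B$.** For $v$ as in Step 2, the operators $v$, $v^*v$ and $vv^*$ lie in $\mathcal C$. Therefore
$$
Rv^*=\theta_j(v^*v)Rv^*=\theta_j(v^*)Rvv^*=\theta_j(v^*)R ,
$$
so $v^*\in\mathcal C$. Polar decomposition now gives $P_mBP_n\subset\mathcal C$ for all $m,n$. These corners span a weak\*-dense subspace of $B$.

**Step 4: $R\in A$.** For $\eta\in E^{\otimes j}$ and $b\in B$,
$$R^*L_\eta b=R^*\theta_j(b)L_\eta=bR^*L_\eta.$$
Thus $R^*L_\eta\in\sigma(M)$, and $\eta\mapsto\sigma^{-1}(R^*L_\eta)$ is a bounded right $M$-module map. By self-duality it equals $\langle\xi,\cdot\rangle$ for some $\xi\in E^{\otimes j}$. Then $(R-L_\xi)^*$ vanishes on $K_{\ge j}$, which contains the range of $R-L_\xi$. Hence $R=L_\xi\in A$. ∎

## 3. Proof of Theorem B

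### The upper bound

Suppose that $\mathcal N_1$ has $n+1$ elements. Consider the nest algebras
$$A_1=\operatorname{Alg}(\mathcal N_1\otimes1),\qquad A_2=\operatorname{Alg}(1\otimes\mathcal N_2).$$
Let $\Delta$ be the $n\times n$ block triangular truncation onto $A_1$. Then $\Delta(A_2)=A$. Repeated bisection writes $\mathrm{id}-\Delta$ as a sum of $\lceil\log_2n\rceil$ contractive maps. For $a_i\in A_i$ we have
$$
T-\Delta a_2=(\mathrm{id}-\Delta)(T-a_1)+\Delta(T-a_2).
$$
Arveson's formula gives $\operatorname{dist}(T,A_i)=\beta_{A_i}(T)\le\beta_A(T)$, and the upper bound follows.

### The test operator

Suppose that both nests have at least $4^h+1$ elements, where $h\ge1$. We show that $\kappa(A)\ge(h-1)/52$. This proves the remaining assertions.

Let $\Lambda=\{1,2,3,4\}^h$. Let $<_1$ and $<_2$ be the lexicographic orders on $\Lambda$ induced by $1<2<3<4$ and by $3<4<1<2$, respectively. Write $s\prec t$ if $s<_1t$ and $s<_2t$. This holds exactly when the first differing letters of $s$ and $t$ are $(1,2)$ or $(3,4)$.

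Choose a strictly decreasing chain of $4^h+1$ projections in $\mathcal N_i$, and a unit vector in each successive difference. Label these vectors $\xi^i_s$, $s\in\Lambda$, in the order $<_i$. Define an isometry $V$ on $\ell^2(\Lambda)=(\mathbb C^4)^{\otimes h}$ by $Ve_s=\xi^1_s\otimes\xi^2_s$. It has two properties.

- **(a)** If $a\in A$, then $\langle aVe_s,Ve_t\rangle=0$ unless $s=t$ or $s\prec t$.
- **(b)** If $s\prec t$, then the rank-one operator $\langle\cdot,Ve_s\rangle Ve_t$ belongs to $A$.

Put
$$
W=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
p=\frac12\begin{pmatrix}I_2&W\\W&I_2\end{pmatrix}.
$$
The matrix $p$ is half the Gram matrix of two mutually unbiased bases of $\mathbb C^2$. It is a rank-two projection with $p_{ii}=\frac12$ and $p_{12}=p_{34}=0$.

Let $e$ be a diagonal projection on $\mathbb C^4$ containing at most one of the coordinates $1,2$ and at most one of $3,4$. A $2\times2$ computation gives
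$$
\|pep\|=\|epe\|\le\gamma^2,\qquad\text{where }\gamma^2=\tfrac12+\tfrac1{2\sqrt2},\quad\gamma=\cos\tfrac\pi8. \tag{1}
$$
Define increasing projections $\Pi_k$ and an operator $T$ by
$$
\Pi_k=I_4^{\otimes k}\otimes p^{\otimes(h-k)},\qquad T=\sum_{k=0}^{h-1}\Pi_k .
$$

### The distance is large

The symmetric matrix $C=p^{\otimes h}-2^{-h}I$ vanishes on the diagonal and at all pairs $s\prec t$. By (a), $\operatorname{tr}(CV^*aV)=0$ for every $a\in A$. Moreover, $\|C\|_1\le2^{h+1}$ and $\operatorname{tr}(C\Pi_k)=2^h-2^k$. Therefore
$$
\operatorname{dist}(VTV^*,A)\ge\frac{\operatorname{tr}(CT)}{\|C\|_1}\ge\frac{h-1}2. \tag{2}
$$

### The seminorm is bounded

Let $x,y$ be unit vectors with $Ax\perp y$. Let $S,S'\subset\Lambda$ be the supports of $V^*x$ and $V^*y$. By (b), there is no pair $s\in S$, $t\in S'$ with $s\prec t$.

Call a word *active* if it is a prefix of some element of $S$ and also of some element of $S'$. Prefixes of active words are active. For every word $w$, at most one of $w1,w2$ is active, and at most one of $w3,w4$ is active.

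Let $Z_k$ be the diagonal projection onto the words whose prefix of length $k$ is active. The operator $\Pi_k$ is block diagonal with respect to prefixes of length $k$. Hence $Q_k=Z_k\Pi_k$ is a projection, and
$$
\langle TV^*x,V^*y\rangle=\Big\langle\sum_{k=0}^{h-1}Q_kV^*x,\,V^*y\Big\rangle .
$$

Applying (1) in each block gives $\Pi_kZ_{k+1}\Pi_k\le\gamma^2Z_k\Pi_k$. For $l>k$ we have $\Pi_k\le\Pi_{l-1}$, and so
$$
\Pi_kZ_l\Pi_k=\Pi_k(\Pi_{l-1}Z_l\Pi_{l-1})\Pi_k\le\gamma^2\,\Pi_kZ_{l-1}\Pi_k .
$$
By induction, $\|Q_lQ_k\|\le\|Z_l\Pi_k\|\le\gamma^{l-k}$.

The norm of a sum of projections equals the norm of their Gram matrix $[Q_lQ_k]_{l,k}$. The Schur test therefore gives
$$
\Big\|\sum_kQ_k\Big\|\le\frac{1+\gamma}{1-\gamma}<26 .
$$
Thus $\beta_A(VTV^*)\le26$. Together with (2), this gives $\kappa(A)\ge(h-1)/52$. ∎

## 4. A martingale obstruction, and the proof of Theorem C

The invariant subspace lattice of $\mathcal L_G$ is generally not commutative, because several paths can end at the same vertex. We therefore need an obstruction that survives finite multiplicities.

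Let $(\mathsf P,\preceq)$ be a countable preordered set, and let $m:\mathsf P\to\{1,2,\dots\}$ be nondecreasing. Let $q_n$ be the projection of $\ell^2$ onto its first $n$ coordinates. The space
$$
H(\mathsf P,m)=\{x\in\ell^2(\mathsf P;\ell^2):x_u=q_{m(u)}x_u\text{ for all }u\}
$$
is invariant under $e_{uw}\otimes1$ whenever $w\preceq u$, where $e_{uw}$ is the matrix unit sending $e_w$ to $e_u$. Let $A(\mathsf P,m)$ be the weak\*-closed span of the restrictions of these operators. Then
$$
A(\mathsf P,m)x\perp y\iff\langle x_w,y_u\rangle=0\ \text{ whenever }w\preceq u. \tag{3}
$$

Suppose that $G$ is a disjoint union of rooted trees, directed away from the roots. Order the vertices by ancestry, and write $|u|$ for the depth of $u$. The algebra $\mathcal L_G$ acts on $\ell^2$ of the set of finite paths. It is generated by the vertex projections and the operators that extend a path at its endpoint. A path is determined by its endpoint $u$ and the depth $j\in\{0,\dots,|u|\}$ of its initial vertex, and extension does not change $j$. Hence, up to unitary equivalence,
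$$
\mathcal L_G^{(n)}=A(G,m),\qquad m(u)=n(|u|+1). \tag{4}
$$

**Proposition 1.** *Let $h,r\ge1$ and $1\le m_0\le\dots\le m_h$ be integers. Put*
$$d_k=2h^2m_{k-1},\qquad D=2^r,\qquad\Sigma=\{0,1\}^{8r},$$
*and assume that $d_1+\dots+d_h\le D/2$. Suppose that $\mathsf P$ contains distinct points*
$$
[k,\alpha,i]\quad(1\le k\le h,\ \alpha\in\Sigma^k,\ 1\le i\le d_k),\qquad
[\omega,t]\quad(\omega\in\Sigma^h,\ 1\le t\le D)
$$
*such that:*

1. *$[k,\alpha,i]\preceq[\omega,t]$ if and only if $\alpha$ is a prefix of $\omega$;*
2. *$m([k,\alpha,i])\le m_k$.*

*Then $\kappa(A(\mathsf P,m))\ge\sqrt h/5$.*

**Proof.** Write $A=A(\mathsf P,m)$. Give $\Omega=\Sigma^h$ the uniform probability measure, and let $\mathbb E_k$ be the conditional expectation given $\omega_1,\dots,\omega_k$. For matrices, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace and Hilbert–Schmidt norms. For a matrix-valued function $f$ on $\Omega$, put $\|f\|^2=\mathbb E\|f\|_2^2$.

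**Random matrices.** We use the standard construction of four-wise independent signs. Identify $\Sigma$ with the polynomials of degree at most $3$ over the field $\mathbb F$ of order $D^2$. Fix a nonzero additive map $\lambda:\mathbb F\to\mathbb Z/2$. By interpolation, the $D^2$ signs
$$\varepsilon_z(f)=(-1)^{\lambda(f(z))}\qquad(z\in\mathbb F)$$
are unbiased and four-wise independent.

Let $R_k$ be a $D\times d_k$ matrix with entries $d_k^{-1/2}\varepsilon_z(\omega_k)$, using a different $z$ for each entry. It depends only on $\omega_k$, and
$$\mathbb E\,R_kR_k^*=I_D. \tag{5}$$

Denote the signs in $R_k$ by $\varepsilon_{il}$. For $\xi,\eta\in\mathbb C^D$,
$$
\xi^*(R_kR_k^*-I)\eta=\frac1{d_k}\sum_{l=1}^{d_k}\sum_{i<j}(\bar\xi_i\eta_j+\bar\xi_j\eta_i)\,\varepsilon_{il}\varepsilon_{jl}.
$$
The products of signs in this sum are orthonormal. So its second moment is at most $2\|\xi\|^2\|\eta\|^2/d_k$. Sum this bound over all pairs of columns of a fixed $D\times m_{k-1}$ matrix $a$, and use $\|\cdot\|_1\le\sqrt{m_{k-1}}\,\|\cdot\|_2$. We obtain
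$$
\mathbb E\|a^*(R_kR_k^*-I)a\|_1\le\sqrt{2m_{k-1}/d_k}\;\|a\|_2^2=\frac{\|a\|_2^2}{h}. \tag{6}
$$
This is a second-moment decoupling estimate of the kind used in quantum information theory.

**The test operator.** Let
$$X=\bigoplus_{k=1}^hL^2(\Sigma^k;\mathbb C^{d_k}),\qquad Y=L^2(\Omega;\mathbb C^D).$$
Using normalized point masses, identify $X$ and $Y$ with the subspaces of $\ell^2(\mathsf P)$ spanned by the two families of points. Define
$$
T:X\to Y,\qquad T(x_1,\dots,x_h)=\sum_{k=1}^h\mathbb E_{k-1}(R_kx_k),
$$
and extend $T$ by zero to $\ell^2(\mathsf P)$. Let $\widetilde T$ be the compression of $T\otimes1$ to $H(\mathsf P,m)$.

**The distance is large.** Compress to the first coordinate of $\ell^2$, and then to the corner from $X$ to $Y$. This sends $\widetilde T$ to $T$. By condition 1, it sends each element of $A$ to an operator of the form
$$(Sx)(\omega)=\sum_kS_k(\omega)x_k(\omega),$$
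where each $S_k(\omega)$ is a $D\times d_k$ matrix.

For a unit vector $v\in\mathbb C^D$, put $x^v=(R_k^*v)_{k=1}^h\in X$. By (5), $\|x^v\|^2=h$ and $Tx^v=hv$. The matrix $\sum_kS_kR_k^*$ has rank at most $D/2$ at every point of $\Omega$. Summing over an orthonormal basis of vectors $v$ gives
$$
hD\,\|T-S\|^2\ge\mathbb E\Big\|hI_D-\sum_kS_kR_k^*\Big\|_2^2\ge\frac{h^2D}2 .
$$
Thus
$$\operatorname{dist}(\widetilde T,A)\ge\sqrt{h/2}. \tag{7}$$

**The seminorm is bounded.** Take unit vectors $\mathbf x,\mathbf y\in H(\mathsf P,m)$ with $A\mathbf x\perp\mathbf y$. We regard vectors of $\ell^2$ as rows. The component of $\mathbf x$ in $X\otimes\ell^2$ is then a sequence of $d_k\times\infty$ matrix functions $x_k$, where $x_k$ depends only on $\omega_1,\dots,\omega_k$. The component of $\mathbf y$ in $Y\otimes\ell^2$ is a $D\times\infty$ matrix function $y$. By (3) and conditions 1 and 2,
$$
\sum_k\|x_k\|^2\le1,\qquad\|y\|\le1,\qquad x_k=x_kq_{m_k},\qquad yx_k^*=0 .
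$$

Let $p_k(\omega)$ be the projection onto the range of $x_k(\omega)^*$, and put $y_k=\mathbb E_ky$. Then $p_k\le q_{m_k}$, $x_k=x_kp_k$ and $yp_k=0$. Since $p_k$ depends only on $\omega_1,\dots,\omega_k$, we also have $y_kp_k=0$. By the Cauchy–Schwarz inequality,
$$
|\langle\widetilde T\mathbf x,\mathbf y\rangle|
=\Big|\sum_k\langle x_k,R_k^*y_{k-1}p_k\rangle\Big|
\le\Big(\sum_k\|R_k^*y_{k-1}p_k\|^2\Big)^{1/2}. \tag{8}
$$

Write $y_{k-1}p_k=a_kp_k+b_kp_k$, where
$$a_k=y_{k-1}q_{m_{k-1}},\qquad b_k=y_{k-1}(q_{m_k}-q_{m_{k-1}}).$$
Both $a_k$ and $b_k$ are independent of $R_k$. We have $\|a_k\|\le1$ and
$$\sum_k\|b_k\|^2\le\sum_k\|y(q_{m_k}-q_{m_{k-1}})\|^2\le1.$$
By (5),
$$
\sum_k\|R_k^*b_kp_k\|^2\le\sum_k\|R_k^*b_k\|^2=\sum_k\|b_k\|^2\le1. \tag{9}
$$

Since $y_kp_k=0$, we have $a_kp_k=(y_{k-1}-y_k)p_k-b_kp_k$. Martingale differences are orthogonal, so $\sum_k\|y_k-y_{k-1}\|^2\le1$. Hence $\sum_k\|a_kp_k\|^2\le4$. However $p_k$ depends on $\omega_k$, estimate (6) gives
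$$
\|R_k^*a_kp_k\|^2-\|a_kp_k\|^2
=\mathbb E\operatorname{tr}\big(p_k\,a_k^*(R_kR_k^*-I)a_k\big)
\le\mathbb E\|a_k^*(R_kR_k^*-I)a_k\|_1\le\frac1h .
$$
Therefore $\sum_k\|R_k^*a_kp_k\|^2\le5$. With (8) and (9), this yields $\beta_A(\widetilde T)\le1+\sqrt5$.

Since $\sqrt2(1+\sqrt5)<5$, the proposition follows from (7). ∎

**Proof of Theorem C.** The vertices of $G$ are the finite binary words, ordered by the prefix relation. Fix $n$ and $h$. For $r\ge1$, define recursively
$$
\ell_0=0,\qquad m_k=n(\ell_k+1),\qquad d_k=2h^2m_{k-1},\qquad\ell_k=\ell_{k-1}+8r+d_k .
$$
Each $d_k$ is an affine function of $r$. We may therefore choose $r$ so large that $d_1+\dots+d_h\le2^{r-1}$.

Identify $\{1,\dots,2^r\}$ with $\{0,1\}^r$, and define the binary words
$$
[k,\alpha,i]=\alpha_10^{d_1}\cdots\alpha_{k-1}0^{d_{k-1}}\alpha_k0^i,\qquad
[\omega,t]=\omega_10^{d_1}\cdots\omega_h0^{d_h}\,t .
$$
These words are distinct and satisfy condition 1. The word $[k,\alpha,i]$ has length at most $\ell_k$, so condition 2 holds for the multiplicity function in (4). Hence $\kappa(\mathcal L_G^{(n)})\ge\sqrt h/5$ for every $h$.

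The same bound holds for every finite full binary tree of depth at least $\ell_h+r$. ∎

**Remark.** The prefix order on a finite binary tree is the intersection of its left-first and right-first depth-first orders. It therefore embeds in $\mathbb N^2$ with the product order. Applying Proposition 1 to the same points with $m\equiv n$ shows that $(\mathcal T\bar\otimes\mathcal T)^{(n)}$ is not hyperreflexive for any finite $n$, where $\mathcal T$ is the triangular algebra on $\ell^2(\mathbb N)$.

## 5. Proof of Theorem D

Write $A(\mathsf P)=A(\mathsf P,1)\subset B(\ell^2(\mathsf P))$. The next lemma shows that enough uniform multiplicity restores the distance estimate.

**Lemma 2.** *Let $\mathsf P$ be a finite partially ordered set with $|\{w:w\preceq u\}|\le n/2$ for every $u$. Then every operator $S$ on $\ell^2(\mathsf P)$ satisfies*
$$\operatorname{dist}(S,A(\mathsf P))\le\sqrt2\;\beta_{A(\mathsf P)^{(n)}}(S\otimes1_n).$$

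**Proof.** By the Hahn–Banach theorem and the singular value decomposition, there are $x,y\in\ell^2(\mathsf P;\mathbb C^N)$, with $N=|\mathsf P|$ and $\|x\|,\|y\|\le1$, such that
$$
\langle x_w,y_u\rangle=0\quad(w\preceq u),\qquad
\operatorname{dist}(S,A(\mathsf P))=\sum_{u,w}S_{uw}\langle x_w,y_u\rangle .
$$
Let $\Gamma$ be an $n\times N$ matrix of independent centered complex Gaussian variables of variance $1/n$. Put $V_u=\operatorname{span}\{x_w:w\preceq u\}$, and let $F_u$ be the projection of $\mathbb C^n$ onto $(\Gamma V_u)^\perp$. Almost surely $F_u$ has rank $nc_u$, where
$$c_u=1-\frac{\dim V_u}n\ge\frac12.$$

Since $y_u\perp V_u$, the vector $\Gamma y_u$ is independent of the pair $(F_u,\Gamma z')$ for every $z'\perp y_u$. Decomposing any $z\in\mathbb C^N$ along $y_u$ and its orthogonal complement, we obtain
$$
\mathbb E\|F_u\Gamma y_u\|^2=c_u\|y_u\|^2,\qquad
\mathbb E\langle\Gamma z,F_u\Gamma y_u\rangle=c_u\langle z,y_u\rangle .
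$$

Set $x'_w=\Gamma x_w$ and $y'_u=c_u^{-1}F_u\Gamma y_u$. Then $A(\mathsf P)^{(n)}x'\perp y'$ for every outcome. Moreover,
$$
\mathbb E\|x'\|^2\le1,\qquad\mathbb E\|y'\|^2\le2,\qquad
\mathbb E\langle(S\otimes1_n)x',y'\rangle=\operatorname{dist}(S,A(\mathsf P)).
$$
The Cauchy–Schwarz inequality completes the proof. ∎

### The graph

For each $h\ge1$, put
$$n=2h+2,\qquad m=3h+3,\qquad d=2h^2m.$$
Choose $r$ with $2^r\ge2hd$, and let $\Sigma=\{0,1\}^{8r}$. Let $\mathsf B_h$ be the tree of words of length at most $h$ over the alphabet $\Sigma$.

Form $G_h$ by placing a directed path with $n$ vertices, the *stem*, before the root of $\mathsf B_h$. The stem occupies the depths $0,\dots,n-1$, and $\mathsf B_h$ occupies the depths $n,\dots,m-1$. Let $G=\bigsqcup_{h\ge1}G_h$.

### The algebra is not completely hyperreflexive

Preorder $G\times\mathbb N$ by the first coordinate, and give $(u,i)$ the multiplicity $|u|+1$. By (4), the associated algebra is $\mathcal L_G\bar\otimes B(\ell^2)$.

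Fix $h$. Apply Proposition 1 with $m_0=\dots=m_h=m$, so that every $d_k$ equals $d$, and with the following points of $\mathsf B_h\times\mathbb N$:
$$[k,\alpha,i]=(\alpha,i),\qquad[\omega,t]=(\omega,d+t).$$
Both conditions hold. Hence $\kappa(\mathcal L_G\bar\otimes B(\ell^2))\ge\sqrt h/5$ for every $h$.

### The algebra is hyperreflexive

On $\ell^2(G_h)$, let $P_j$ be the projection onto the vertices of depth at least $j$. Sorting paths by the depth of their initial vertex decomposes the path space into the reducing subspaces
$$H_{h,j}=P_j\ell^2(G_h)\qquad(h\ge1,\ 0\le j<3h+3).$$
The algebra $\mathcal L_G$ consists of the operators $\bigoplus_{h,j}a_h|_{H_{h,j}}$, where $a_h\in A(G_h)$ and $\sup_h\|a_h\|<\infty$.

Let $T$ satisfy $\beta_{\mathcal L_G}(T)\le1$. If $U=2P-1$ for a reducing projection $P$, then
$$\|T-UTU\|=2\|PTP^\perp+P^\perp TP\|\le2,\qquad\beta_{\mathcal L_G}(UTU)\le1.$$
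Average over independent signs on the summands $H_{h,j}$. The block diagonal part $T'=\bigoplus T_{h,j}$ of $T$ then satisfies
$$\|T-T'\|\le2,\qquad\beta_{\mathcal L_G}(T')\le1. \tag{10}$$

Fix $h$ and write $T_j=T_{h,j}$. We first compare the summands, as in [JP]. For $j\ge1$ and unit vectors $x,y\in P_j\ell^2(G_h)$, we have $\mathcal L_G(x\oplus x)\perp(y\oplus-y)$ in $H_{h,0}\oplus H_{h,j}$. Hence
$$\|T_j-P_jT_0|_{H_{h,j}}\|\le2. \tag{11}$$

Let $Q=P_n$, the projection onto $\ell^2(\mathsf B_h)$. We approximate each term of
$$T_0=QT_0Q+Q^\perp T_0Q+T_0Q^\perp.$$

- **The first term.** The $n$ copies of $\ell^2(\mathsf B_h)$ in $H_{h,0},\dots,H_{h,n-1}$ form an invariant subspace, on which $\mathcal L_G$ acts as $A(\mathsf B_h)^{(n)}$. By (11), the compression of $T'$ to this subspace is within $2$ of $QT_0Q\otimes1_n$. Therefore $\beta_{A(\mathsf B_h)^{(n)}}(QT_0Q\otimes1_n)\le3$. Each vertex of $\mathsf B_h$ has at most $h+1=n/2$ predecessors in $\mathsf B_h$, counting itself. By Lemma 2, $QT_0Q$ is within $3\sqrt2$ of $A(\mathsf B_h)\subset A(G_h)$.

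- **The second term.** Since $Q$ is invariant, $\|Q^\perp T_0Q\|\le1$.

- **The third term.** By Arveson's formula, there is an operator $s$ leaving $P_0,\dots,P_n$ invariant with $\|T_0-s\|\le1$. The stem vertex of depth $j$ precedes every vertex of depth at least $j$, so $sQ^\perp\in A(G_h)$. Thus $T_0Q^\perp$ is within $1$ of $A(G_h)$.

We obtain $a_h\in A(G_h)$ with $\|T_{h,0}-a_h\|\le2+3\sqrt2$. These operators are uniformly bounded, so they define an element $a\in\mathcal L_G$. By (10) and (11),
$$\|T-a\|\le2+2+(2+3\sqrt2)<11 .$$
This completes the proof of Theorem D. ∎

## References

[AP] A. Arias and G. Popescu, *Factorization and reflexivity on Fock spaces*, Integral Equations Operator Theory 23 (1995).

[Ar] W. Arveson, *Interpolation problems in nest algebras*, J. Funct. Anal. 20 (1975).

[Be] H. Bercovici, *Hyper-reflexivity and the factorization of linear functionals*, J. Funct. Anal. 158 (1998).

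[BK] R. T. Bickerton and E. T. A. Kakariadis, *Free multivariate w\*-semicrossed products: reflexivity and the bicommutant property*, arXiv:1701.02564.

[Da] K. R. Davidson, *The distance to the analytic Toeplitz operators*, Illinois J. Math. 31 (1987).

[DDL] K. R. Davidson, A. Dor-On and B. Li, *Structure of free semigroupoid algebras*, arXiv:1709.06637.

[DL] K. R. Davidson and R. H. Levene, *1-hyperreflexivity and complete hyperreflexivity*, arXiv:math/0509182.

[DPi] K. R. Davidson and D. R. Pitts, *Invariant subspaces and hyper-reflexivity for free semigroup algebras*, Proc. London Math. Soc. 78 (1999).

[DPo] K. R. Davidson and S. C. Power, *Failure of the distance formula*, J. London Math. Soc. 32 (1985).

[EP] G. K. Eleftherakis and E. Papapetros, *The similarity problem and hyperreflexivity of von Neumann algebras*, arXiv:2306.07605.

[FK] A. H. Fuller and M. Kennedy, *Isometric tuples are hyperreflexive*, arXiv:1206.5568.

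[He] L. Helmer, *Reflexivity of non commutative Hardy algebras*, arXiv:1410.1788.

[JP] F. Jaëck and S. C. Power, *Hyper-reflexivity of free semigroupoid algebras*, arXiv:math/0311201.

[Ka] E. T. A. Kakariadis, *Semicrossed products and reflexivity*, J. Operator Theory 67 (2012).

[KL] J. Kraus and D. R. Larson, *Reflexivity and distance formulae*, Proc. London Math. Soc. 53 (1986).

[KP] D. W. Kribs and S. C. Power, *Free semigroupoid algebras*, J. Ramanujan Math. Soc. 19 (2004).

[MS] P. S. Muhly and B. Solel, *Hardy algebras, W\*-correspondences and interpolation theory*, Math. Ann. 330 (2004).

[OA] OpenAI, *Kadison's similarity theorem through uniform derivation estimates*, preprint, September 2026, github.com/openai/math.

[Sa] D. Sarason, *Invariant subspaces and unstarred operator algebras*, Pacific J. Math. 17 (1966).
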